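\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand\X{\mathcal{X}}
\newcommand\Cc{\mathcal{C}}
\newcommand\PW{\mathcal{P}_W(\X)}
\newcommand\BW{B^{\infty}_W(\X)}
\newcommand\ind{\mathbf{1}}
\newcommand\mus{\mu_f^\star}
\newcommand\E{\mathbb{E}}
\newcommand\e{\mathrm{e}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the long time stability of Feynman--Kac semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferr\'e, Rousset and Stoltz showed that a Feynman--Kac semigroup converges exponentially
fast, in a weighted total variation distance, when its kernel satisfies a Lyapunov condition,
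a minorization condition and a local strong Feller property. We give a short self-contained
proof of this theorem under the same assumptions. Two steps of the kernel send an explicit
cone of functions, which may be slightly negative, well inside itself. The limit is then
enclosed in nested intervals whose lengths decrease geometrically. No spectral theory,
$h$-transform or ergodic theorem for Markov chains is used, and the principal eigenvector
comes out as a consequence. We also show by an example that the uniqueness of the fixed point
must be understood among the measures integrating the Lyapunov function.
\end{abstract}

\noindent\textbf{Key words}: Feynman--Kac dynamics; ergodicity; Lyapunov functions; invariant
cones.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Weighting the trajectories of a Markov chain and normalizing the result is a basic operation
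in Diffusion Monte Carlo, in filtering, in large deviations theory and in the study of killed
processes~\cite{delmoral}. For a chain $(x_k)_{k\geq0}$ on a space~$\X$ and a weight
$f:\X\to\mathbb{R}$, it produces the probability measures
\[
\Phi_k(\mu)(\varphi)=
\frac{\E_\mu\big[\varphi(x_k)\,\e^{f(x_0)+\dots+f(x_{k-1})}\big]}
     {\E_\mu\big[\e^{f(x_0)+\dots+f(x_{k-1})}\big]},
\]
where $\mu$ is the law of~$x_0$. The normalization makes $\Phi_k$ non-linear, so Harris'
theorem~\cite{hairer} does not apply to it directly.

Ferr\'e, Rousset and Stoltz~\cite[Theorem~1]{frs} proved that $\Phi_k(\mu)$ nevertheless
converges at a geometric rate, on possibly unbounded spaces, under assumptions close to those
of Harris' theorem. They show that a power of the weighted kernel is compact and obtain a
positive eigenvector~$h$ from the Krein--Rutman theorem. They then apply Harris' theorem to the
$h$-transformed kernel and return to the original dynamics. This spectral route has been
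extended in~\cite{gnw,bcov} and by Villemonais~\cite{villemonais}; see also~\cite{fgm} for
Krein--Rutman theory in Banach lattices. A second family of results~\cite{cv1,cv2,bcgm,dhj}
does not start from an eigenvector. It rests on the contraction of auxiliary
time-inhomogeneous Markov kernels, which requires comparing the masses of the semigroup started
from different points, uniformly in time. This is for instance the Harnack condition~(G3)
of~\cite{cv2}.

Our aim is to prove the theorem of~\cite{frs} by a direct argument which needs neither an
eigenvector nor an auxiliary Markov chain. Apart from basic integration theory, the only
result we invoke is Dini's theorem: on a compact set, continuous functions which decrease
pointwise to zero do so uniformly.

The method belongs to the tradition of cone contractions started by Birkhoff~\cite{birkhoff}
and Hopf~\cite{hopf}, and the idea of fitting the cone to the estimates at hand is taken from
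Liverani~\cite{liverani}. Cones of functions that may be slightly negative at infinity were used
by Ducatez~\cite[Proposition~41]{ducatez} for the Jellium model, and by Eckstein~\cite{eckstein}
for bounded kernels integrated against a light-tailed measure. These two works are the closest
to ours in method. What we add is a very simple cone of this kind, built from the Lyapunov
function, and its derivation from the assumptions of~\cite{frs}.

In informal terms, the proof goes as follows. Let $W$ be the Lyapunov function and~$T$ a
suitable multiple of the two-step weighted kernel. We find a measure~$m$ and a constant~$A$
such that $T$ sends the cone
\[
\big\{\varphi\ \big|\ -A^{-1}m(\varphi)\,W\leq\varphi\leq A\,m(\varphi)\,W\big\}
\]
into itself with a margin. If $T^k\varphi$ lies between $a\,T^k\ind$ and $b\,T^k\ind$ for the
order defined by this cone, the margin allows us to shorten the interval $[a,b]$ by a fixed
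proportion at the next step. The intervals shrink to a point, which is the limit
of~$\Phi_k(\mu)(\varphi)$.

Section~\ref{sec:results} contains the assumptions, two lemmas and the proof of the theorem.
The lemmas are proved in Appendices~\ref{app:bounds} and~\ref{app:cone}.
Section~\ref{sec:example} gives an example which settles the scope of the uniqueness statement,
and Section~\ref{sec:discussion} compares the argument with earlier ones.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}
\label{sec:results}

\subsection{Framework}

Let $\X$ be a Polish space. All functions are real valued and Borel measurable, $\ind_S$ is the
indicator function of a set~$S$, and $\ind=\ind_\X$. We write $\mu(\varphi)$ for the integral
of~$\varphi$ against a measure~$\mu$. We are given a kernel~$Q^f$ on~$\X$ such that each
$Q^f(x,\cdot)$ is a finite positive measure, and we abbreviate it to~$Q$. It acts on functions by
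$Q\varphi(x)=\int\varphi(y)\,Q(x,dy)$ and on measures by $(\mu Q)(\varphi)=\mu(Q\varphi)$. The
associated Feynman--Kac semigroup is
\begin{equation}
\label{eq:dynamics}
\Phi_k(\mu)(\varphi)=\frac{\mu(Q^k\varphi)}{\mu(Q^k\ind)},\qquad k\geq1,
\end{equation}
so that $\Phi_k$ is the $k$-th iterate of $\Phi=\Phi_1$. The situation of the introduction
corresponds to $Q=\e^fP$, with $P$ the transition kernel of the chain, but this form plays no
role below.

\subsection{Results in discrete time}

Fix an increasing sequence $(K_n)_{n\geq1}$ of compact sets such that every compact subset
of~$\X$ lies in one of them. The three assumptions below are those of~\cite{frs}.

\begin{assumption}[Lyapunov condition]
\label{as:lyap}
There are a function $W:\X\to[1,+\infty)$, bounded on compact sets, and positive numbers
$\gamma_n,b_n$ with $\gamma_n\to0$, such that
\[
\forall\,n\geq1,\qquad QW\leq\gamma_nW+b_n\ind_{K_n}.
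\]
\end{assumption}

We denote by $\BW$ the Banach space of functions for which $\|\varphi\|=\sup_\X|\varphi|/W$ is
finite. The operator~$Q$ is bounded on it, with norm $L=\|QW\|\leq\gamma_1+b_1$. We denote
by~$\PW$ the set of probability measures~$\mu$ with $\mu(W)<+\infty$. This set is complete for
the distance $\sup_{\|\varphi\|\leq1}|\mu(\varphi)-\nu(\varphi)|$, which is the total variation
distance between $W\mu$ and~$W\nu$.

\begin{assumption}[Minorization and irreducibility]
\label{as:mino}
For each $n\geq1$ there are $\alpha_n>0$ and a probability measure~$\eta_n$ such that
$Q(x,\cdot)\geq\alpha_n\eta_n$ for all $x\in K_n$. Moreover, for each $n_0\geq1$ and each
nonnegative $\varphi\in\BW$,
\begin{equation}
\label{eq:irred}
\eta_n(\varphi)=0\ \text{ for all }n\geq n_0
\quad\Longrightarrow\quad Q\varphi=0\ \text{ on }\X.
\end{equation}
\end{assumption}

In particular $Q\ind>0$ everywhere. Hence $0<\mu(Q\ind)\leq\mu(QW)\leq L\mu(W)$ for
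$\mu\in\PW$, and $\Phi$ maps $\PW$ into itself.

\begin{assumption}[Local regularity]
\label{as:reg}
If $n\geq1$ and $\varphi$ is bounded on~$K_n$, then $Q(\ind_{K_n}\varphi)$ is continuous
on~$K_n$.
\end{assumption}

Multiplying the kernel by a constant does not change~\eqref{eq:dynamics}. Our first lemma uses
this freedom to condense the assumptions into three inequalities with a single constant. It is
proved in Appendix~\ref{app:bounds}.

\begin{lemma}
\label{lem:bounds}
Under Assumptions~\ref{as:lyap},~\ref{as:mino} and~\ref{as:reg}, there are a positive
measure~$m$ with $m(W)=1$, an everywhere positive function $s\in\BW$ with $m(s)=8$, and
constants $c>0$ and $A\geq2/m(\ind)$, such that $T=c\,Q^2$ satisfies, for every nonnegative
$\varphi\in\BW$,
\begin{align}
T\varphi&\geq m(\varphi)\,s,\label{eq:lower}\\
TW&\leq W+\tfrac A2\,s,\label{eq:drift}\\
\|T\varphi\|&\leq\|\varphi\|+\tfrac A2\,m(\varphi).\label{eq:upper}
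\end{align}
\end{lemma}

Since $m(\ind)\leq m(W)=1$, we have $A\geq2$. By~\eqref{eq:upper}, the operator norm of~$T$ is
therefore $\|TW\|\leq1+A/2\leq A$. We now introduce the cone
\[
\Cc=\big\{\varphi\in\BW\ \big|\ -A^{-1}m(\varphi)\,W\leq\varphi\leq A\,m(\varphi)\,W\big\}.
\]
It contains~$\ind$, because $A\,m(\ind)\geq1$. Its elements satisfy $m(\varphi)\geq0$ and
$\|\varphi\|\leq A\,m(\varphi)$. The second lemma, proved in Appendix~\ref{app:cone}, provides
the margin announced in the introduction.

\begin{lemma}
\label{lem:cone}
If $\varphi\in\Cc$ and $\|\psi\|\leq m(\varphi)/A$, then $T\varphi+\psi\in\Cc$.
\end{lemma}

These two lemmas are all we need to prove~\cite[Theorem~1]{frs}.

\begin{theorem}
\label{theo:main}
Let Assumptions~\ref{as:lyap},~\ref{as:mino} and~\ref{as:reg} hold. Then $\Phi$ has exactly one
fixed point~$\mus$ in~$\PW$. Moreover, there is $\bar\alpha\in(0,1)$ such that, for each
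$\mu\in\PW$, one can find $C_\mu>0$ with
\begin{equation}
\label{eq:conv}
\forall\,\varphi\in\BW,\quad\forall\,k\geq1,\qquad
\big|\Phi_k(\mu)(\varphi)-\mus(\varphi)\big|\leq C_\mu\,\bar\alpha^k\,\|\varphi\|.
\end{equation}
One may take $\bar\alpha=\sqrt{1-A^{-3}}$, with $A$ as in Lemma~\ref{lem:bounds}.
\end{theorem}

The statement in~\cite{frs} does not mention the class in which the fixed point is unique. The
proof given there establishes uniqueness in~$\PW$, as we do. Section~\ref{sec:example} shows
that uniqueness among all probability measures is false in general.

\begin{proof}
Set $\rho=1-A^{-3}$ and $u_k=T^k\ind$ for $k\geq0$. These functions are positive, and they
belong to~$\Cc$ by Lemma~\ref{lem:cone} with $\psi=0$. Since $T$ has norm at most~$A$, and
by~\eqref{eq:lower},
\begin{equation}
\label{eq:uk}
\|u_{k+1}\|\leq A^2\,m(u_k),\qquad u_{k+1}\geq m(u_k)\,s.
\end{equation}

\medskip\noindent\textbf{Step 1: Nested intervals.}
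Fix $\varphi$ with $\|\varphi\|\leq1$. We construct by induction numbers $\ell_k^-$
and~$\ell_k^+$, for $k\geq1$, such that
\[
g_k^-:=T^k\varphi-\ell_k^-u_k\in\Cc,\qquad g_k^+:=\ell_k^+u_k-T^k\varphi\in\Cc.
\]
We start from $\ell_1^\pm=\pm A^3$. Then $g_1^\pm=T(A^3\ind)\mp T\varphi$ lies in~$\Cc$ by
Lemma~\ref{lem:cone}, since $\|T\varphi\|\leq A\leq A^2m(\ind)$. Given $\ell_k^\pm$, we set
\[
\ell_{k+1}^\pm=\ell_k^\pm\mp\frac{m(g_k^\pm)}{A^3\,m(u_k)},
\qquad\text{so that}\qquad
g_{k+1}^\pm=Tg_k^\pm-\frac{m(g_k^\pm)}{A^3\,m(u_k)}\,u_{k+1}.
\]
By~\eqref{eq:uk}, the last term has norm at most $m(g_k^\pm)/A$. Lemma~\ref{lem:cone} thus gives
$g_{k+1}^\pm\in\Cc$, which completes the induction.

As $m(g_k^\pm)\geq0$, the sequence $(\ell_k^-)$ is nondecreasing and $(\ell_k^+)$ is
nonincreasing. Moreover,
\begin{equation}
\label{eq:sum}
m(g_k^-)+m(g_k^+)=(\ell_k^+-\ell_k^-)\,m(u_k),
\end{equation}
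so $\ell_{k+1}^+-\ell_{k+1}^-=\rho\,(\ell_k^+-\ell_k^-)$. The intervals $[\ell_k^-,\ell_k^+]$
are therefore nested, have length $2A^3\rho^{k-1}$, and shrink to a point~$\ell(\varphi)$.

\medskip\noindent\textbf{Step 2: Convergence.}
Since $u_k>0$, we have pointwise $-g_k^+\leq T^k\varphi-\ell(\varphi)u_k\leq g_k^-$. We combine
this with $\|g_k^\pm\|\leq A\,m(g_k^\pm)$, with~\eqref{eq:sum}, and with
$m(u_k)\leq\|u_k\|\leq A^2m(u_{k-1})$, to obtain
\begin{equation}
\label{eq:key}
\big\|T^k\varphi-\ell(\varphi)u_k\big\|\leq A\,(\ell_k^+-\ell_k^-)\,m(u_k)
\leq2A^6\rho^{k-1}\,m(u_{k-1}).
\end{equation}
Let $\mu\in\PW$. Then $\Phi_{2k}(\mu)(\varphi)=\mu(T^k\varphi)/\mu(u_k)$, and
$\mu(u_k)\geq m(u_{k-1})\mu(s)>0$ by~\eqref{eq:uk}. Hence
\begin{equation}
\label{eq:even}
\forall\,k\geq1,\qquad
\big|\Phi_{2k}(\mu)(\varphi)-\ell(\varphi)\big|\leq2A^6\,\frac{\mu(W)}{\mu(s)}\,\rho^{k-1}.
\end{equation}
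This bound is uniform over $\|\varphi\|\leq1$, so $(\Phi_{2k}(\mu))_{k\geq1}$ is a Cauchy
sequence in~$\PW$. Its limit $\mus\in\PW$ satisfies $\mus(\varphi)=\ell(\varphi)$, and therefore
does not depend on~$\mu$. Applying~\eqref{eq:even} to~$\mu$ and to~$\Phi(\mu)$
proves~\eqref{eq:conv} for all $k\geq2$, with $\bar\alpha=\sqrt\rho$. The case $k=1$ is covered by
enlarging~$C_\mu$.

\medskip\noindent\textbf{Step 3: Fixed point.}
For $\varphi\in\BW$, letting $k\to+\infty$ in
\[
\Phi_{k+1}(\mu)(\varphi)=\frac{\Phi_k(\mu)(Q\varphi)}{\Phi_k(\mu)(Q\ind)}
\]
gives $\mus=\Phi(\mus)$. Finally, if $\mu\in\PW$ is a fixed point of~$\Phi$,
then~\eqref{eq:conv} forces $\mu=\mus$.
\end{proof}

The spectral information which is the starting point of~\cite{frs} can now be read
from~\eqref{eq:key}. In particular, we recover~\cite[Theorem~2]{frs}.

\begin{theorem}
\label{theo:eigen}
In the setting of Theorem~\ref{theo:main}, let $\Lambda=\mus(Q\ind)$. There are an everywhere
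positive $h\in\BW$ and $C>0$ such that $Qh=\Lambda h$, $\mus(h)=1$ and
\[
\forall\,\varphi\in\BW,\quad\forall\,k\geq0,\qquad
\big\|\Lambda^{-k}Q^k\varphi-\mus(\varphi)\,h\big\|\leq C\,\bar\alpha^k\,\|\varphi\|.
\]
Consequently, $\Lambda$ is the spectral radius of~$Q$ on~$\BW$, and
$k^{-1}\log\mu(Q^k\ind)\to\log\Lambda$ for all $\mu\in\PW$.
\end{theorem}

\begin{proof}
The fixed point equation reads $\mus Q=\Lambda\mus$, so~\eqref{eq:uk} gives
$m(u_{k-1})\mus(s)\leq\mus(u_k)=c^k\Lambda^{2k}$. We insert this in~\eqref{eq:key}, and use the
boundedness of~$Q$ to treat the remaining powers. With $h_k=\Lambda^{-k}Q^k\ind$, this yields a
constant~$C'$ such that
\[
\big\|\Lambda^{-k}Q^k\varphi-\mus(\varphi)\,h_k\big\|\leq C'\bar\alpha^k\|\varphi\|.
\]
The choice $\varphi=h_1$ gives $\|h_{k+1}-h_k\|\leq C'\bar\alpha^k\|h_1\|$. Hence $h_k$ converges
at rate~$\bar\alpha^k$ to some $h\geq0$ with $Qh=\Lambda h$ and $\mus(h)=1$, and the stated
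estimate follows. Since $h_{2k}\in\Cc$, we have $0<\|h\|\leq A\,m(h)$, and
then $c\Lambda^2h=Th\geq m(h)\,s>0$ by~\eqref{eq:lower}. The last two claims hold because
$\Lambda^{-k}Q^k$ converges in norm to a nonzero operator and $\mu(h_k)\to\mu(h)\in(0,+\infty)$.
\end{proof}

\begin{remark}
Assumption~\ref{as:reg} is used once, when Dini's theorem is applied in
Appendix~\ref{app:bounds}. It is enough there that the restriction of~$Q$ to each~$K_n$ be
dominated by a finite strong Feller kernel on~$K_n$, since Dini's theorem can be applied to the
dominating kernel. The proof thus also covers this extension of Theorem~\ref{theo:main}, which
is due to Villemonais~\cite{villemonais}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example in discrete time}
\label{sec:example}

Killed processes often have additional quasi-stationary distributions with heavy tails, see for
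instance~\cite{vandoorn}. The assumptions above do not rule out this phenomenon.

\begin{prop}
There is a kernel satisfying Assumptions~\ref{as:lyap},~\ref{as:mino} and~\ref{as:reg} for which
$\Phi$ is defined on all probability measures and has a fixed point~$\nu$ with
$\nu(W)=+\infty$.
\end{prop}

\begin{proof}
Take $\X=\{0,1,2,\dots\}$, $K_n=\{0,\dots,n\}$ and $W(x)=2^{x^2}$. Let
$\nu(y)=Z^{-1}(2^{-y}+3^{-y^2})$, where $Z>1$ makes~$\nu$ a probability measure. Clearly
$\nu(W)=+\infty$. The measure
\[
\beta(y)=\tfrac12\nu(y)-\nu(y+1)=Z^{-1}\big(\tfrac12\,3^{-y^2}-3^{-(y+1)^2}\big)
\]
satisfies $0<\beta(y)<3^{-y^2}$, so $\beta(W)<+\infty$. Define $Q(0,\cdot)=\beta$ and
$Q(x,\cdot)=\delta_{x-1}+\beta$ for $x\geq1$. Then $QW(x)/W(x)\to0$ as $x\to+\infty$, which
gives Assumption~\ref{as:lyap}. Assumption~\ref{as:mino} holds with $\alpha_n\eta_n=\beta$,
because $\beta$ charges every point, and Assumption~\ref{as:reg} is automatic on a discrete
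space. As $Q\ind$ is positive and bounded, $\Phi$ is defined on all probability measures.
Finally, $(\nu Q)(y)=\nu(y+1)+\beta(y)=\nu(y)/2$, so $\Phi(\nu)=\nu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
\label{sec:discussion}

We close with two comparisons. The first is with the spectral proofs~\cite{frs,gnw,villemonais}.
Inequality~\eqref{eq:upper}, which is of Doeblin--Fortet type~\cite{df}, takes the place of their
bounds on the essential spectral radius. Its proof keeps the monotone envelope from the classical
argument that a product of two strong Feller kernels is ultra-Feller, recalled
in~\cite[Appendix~B]{frs}, but needs no weak-$*$ extraction and no Ascoli theorem.
Lemma~\ref{lem:cone} and the nested intervals then replace the Krein--Rutman theorem, the
$h$-transform and the ergodic theory of the transformed chain. The constant~$A$ is obtained by
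contradiction, so the rate is explicit in terms of Lemma~\ref{lem:bounds} but not in terms of
$\gamma_n$, $b_n$ and~$\alpha_n$.

The second comparison is with the contraction methods. The estimate~\eqref{eq:even} has the same
form as the one in~\cite[Theorem~2.1]{cv2}. The criteria of~\cite{cv1,cv2,bcgm} apply to kernels
that we do not treat, but here no Harnack inequality has to be verified separately: the
comparison of masses~\eqref{eq:uk} follows from $u_k\in\Cc$. The nested intervals are Markov's
argument for positive stochastic matrices (see~\cite{seneta}), written for the order defined
by~$\Cc$, and they spare us Hilbert's metric and Birkhoff's theorem. Allowing negative values is
what makes this possible. On a non-compact space, $T\varphi/W$ vanishes at infinity, so the cone
of nonnegative functions leaves no margin at all.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
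\appendix

\section{Proof of Lemma~\ref{lem:bounds}}
\label{app:bounds}

We first construct $m$, $s$ and~$c$. We then show that~\eqref{eq:drift} and~\eqref{eq:upper}
hold for all sufficiently large~$A$, which proves the lemma.

\subsubsection*{Step 1: Minorization}

Since $Q\ind>0$ and the sets $K_n$ increase to~$\X$, we can fix~$N$ such that $s_0=Q\ind_{K_N}$ is
not identically zero. By~\eqref{eq:irred}, $\eta_n(K_N)>0$ for infinitely many~$n$. As
$s_0\geq\alpha_n\eta_n(K_N)$ on~$K_n$, the function~$s_0$ is bounded below by a positive constant
on every compact set. Let
\[
m_0=\sum_{n\geq N}2^{-n}\alpha_n\eta_n.
\]
A point $y\in K_N$ belongs to~$K_n$ for all $n\geq N$, so $Q(y,\cdot)\geq m_0$. It follows that
$0<m_0(W)<+\infty$ and $0<m_0(s_0)\leq L\,m_0(W)$. It also follows that
$Q\varphi\geq m_0(\varphi)\ind_{K_N}$ for $\varphi\geq0$, whence
$Q^2\varphi\geq m_0(\varphi)\,s_0$. This is~\eqref{eq:lower} for
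\[
m=\frac{m_0}{m_0(W)},\qquad c=\frac{8}{m_0(s_0)},\qquad s=c\,m_0(W)\,s_0,
\]
and these choices give $m(W)=1$ and $m(s)=8$.

\subsubsection*{Step 2: Localization}

Fix $n$ with $cL\gamma_n\leq1/2$, write $K=K_n$, and let $0\leq\psi\leq W$. Outside~$K$, we have
$T\psi\leq cL\,QW\leq W/2$. We also have $Q\psi\leq\ind_KQ\psi+\gamma_nW$ everywhere, and we
apply~$cQ$ to this inequality to bound $T\psi$ on~$K$. Altogether,
\begin{equation}
\label{eq:local}
T\psi\leq\tfrac12W+c\,\ind_K\,Q(\ind_KQ\psi).
\end{equation}
For $\psi=W$, the last term is at most $cL^2(\sup_KW)\ind_K$. Since $\inf_Ks>0$, this
proves~\eqref{eq:drift} for large~$A$.

\subsubsection*{Step 3: Upper bound}

Suppose that~\eqref{eq:upper} fails for arbitrarily large~$A$. Then there are functions
$\varphi_j\geq0$ with
\[
\|\varphi_j\|=1,\qquad\|T\varphi_j\|>1+2^jm(\varphi_j),\qquad j\geq1.
\]
In particular $m(\varphi_j)\leq cL^22^{-j}$. The functions $\psi_j=\sup_{i\geq j}\varphi_i\leq W$
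thus satisfy $m(\psi_j)\leq cL^22^{1-j}$, and they decrease to a function $\psi\geq0$ with
$m(\psi)=0$. This means that $\eta_i(\psi)=0$ for all $i\geq N$, so $Q\psi=0$
by~\eqref{eq:irred}.

By dominated convergence, $Q\psi_j$ decreases pointwise to zero, and then so does
$Q(\ind_KQ\psi_j)$. The latter functions are continuous on~$K$ by Assumption~\ref{as:reg},
because $Q\psi_j\leq LW$ is bounded on~$K$. By Dini's theorem, they tend to zero uniformly
on~$K$. Since $W\geq1$, inequality~\eqref{eq:local} now gives
$\|T\varphi_j\|\leq\|T\psi_j\|\leq1$ for large~$j$, a contradiction. \qed

\section{Proof of Lemma~\ref{lem:cone}}
\label{app:cone}

If $m(\varphi)=0$, then $\varphi=\psi=0$. By homogeneity, we may therefore assume that
$m(\varphi)=1$, so that $|\psi|\leq W/A$. The function $\widetilde\varphi=\varphi+W/A$ is
nonnegative, with $1\leq m(\widetilde\varphi)\leq3/2$ and $\|\widetilde\varphi\|\leq A+1/A$. Let
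\[
g=T\varphi+\psi=T\widetilde\varphi-\frac{TW}{A}+\psi.
\]
Using~\eqref{eq:lower} and~\eqref{eq:drift} for the lower bound, and~\eqref{eq:upper} for the
upper bound, we find
\[
g\geq s-\frac1A\Big(W+\frac A2s\Big)-\frac WA=\frac s2-\frac{2}{A}W,
\qquad
g\leq\Big(A+\frac1A+\frac{3A}{4}+\frac1A\Big)W\leq3A\,W.
\]
Integrating the first inequality against~$m$ gives $m(g)\geq4-2/A\geq3$. Since $s\geq0$, we
conclude that $-A^{-1}m(g)\,W\leq g\leq A\,m(g)\,W$, that is, $g\in\Cc$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
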